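\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cP{\mathcal{P}}
\newcommand\bY{\bar Y}
\newcommand\bF{\bar F}
\newcommand\bmu{\bar\mu}
\newcommand\brho{\bar\rho}
\newcommand\bw{\mathbf{w}}
\newcommand\eps{\varepsilon}

\title{A short proof of the almost sure invariance principle\\
with rates for nonuniformly hyperbolic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
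Cuny, Dedecker, Korepanov and Merlev\`ede obtained error rates in the almost sure
invariance principle for H\"older observables of nonuniformly hyperbolic maps, with
polynomial or (stretched) exponential return times and no uniform contraction along stable
leaves. We give a short proof of their theorem in full. Beyond textbook facts, it uses
only Sakhanenko's inequality for sums of independent real random variables.

We write the observations as a function of an iid sequence and group them into blocks.
Replacing one term in every third block by an independent copy then leaves a sum of iid
variables. Periodic return times and zero variance need no separate treatment.
\end{abstract}

\section{Introduction}

Consider a map $T\colon M\to M$ which is nonuniformly hyperbolic in the sense of
Young~\cite{Y98}, with an ergodic invariant probability measure $m$, and a H\"older function
$\varphi\colon M\to\R$ of mean zero. The Birkhoff sums $S_n=\sum_{k<n}\varphi\circ T^k$ form
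a random process on $(M,m)$. This process satisfies the \emph{almost sure invariance
principle} (ASIP) with variance $c^2\ge0$ and rate $o(r_n)$ if some probability space carries
a copy of it and a standard Brownian motion $W$ such that
\[
  S_n-cW_n=o(r_n)\quad\text{almost surely.}
\]
Rates $O(r_n)$ are defined in the same way.

For iid summands with a moment of order $\beta>2$, the best rate is $o(n^{1/\beta})$
\cite{KMT}. For dynamical systems, the methods of Melbourne and Nicol~\cite{MN09} and
Gou\"ezel~\cite{G10} do not go below $n^{1/4}$. Korepanov~\cite{K18} passed this threshold
for exponential return times. Cuny, Dedecker, Korepanov and Merlev\`ede then reached nearly
optimal rates, first for nonuniformly expanding maps~\cite{CDKMs,CDKMq} and later for
nonuniformly hyperbolic ones~\cite{CDKM}. The last result is restated below as
Theorem~\ref{thm:main}, and our purpose is to prove it by a simpler argument. For the
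examples considered in~\cite{CDKM}, it reads as follows.

\begin{thm}[{\cite[Theorem~1.1]{CDKM}}]\label{thm:examples}
For each of the following maps, with its physical measure, and for each $\eps>0$, the Birkhoff
sums of a centered H\"older observable satisfy the ASIP with the indicated rate:
\begin{enumerate}[label=(\alph*)]
\item $o(n^{1/3}(\log n)^{4/3+\eps})$ for Bunimovich flowers and for Wojtkowski's two
  falling balls, under the hypotheses of~\cite{BBNV12,CZ05};
\item $o(n^{\alpha}(\log n)^{\alpha+\eps})$ for the intermittent baker's map
  \cite[Example~4.1]{MV16} with parameter $\alpha<1/2$.
\end{enumerate}
\end{thm}

The proof in~\cite{CDKM} builds a two-sided Markov tower from the construction
in~\cite{K18}, and controls it by a meeting time, using Lindvall's renewal
estimates~\cite{L79}. For the Gaussian approximation it modifies the proofs
in~\cite{CDKMs,CDKMq}, which in turn adapt the method of Berkes, Liu and Wu~\cite{BLW14}.
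One further argument is needed for periodic towers, and another for $c=0$.

Our proof has three ingredients:
\begin{itemize}
\item We cut itineraries into iid words whose durations are multiples of an integer $L$ and
  equal $L$ with positive probability. If one such word is attached to each multiple of $L$,
  there are times which no word straddles. These give an explicit representation of
  the observations as a function of an iid sequence, whatever the period of the system.
\item By Sakhanenko's inequality, two sums of independent variables with matching means and
  variances can be coupled closely. We apply this conditionally, to replace a sum of terms
  $g(\zeta_j,\zeta_{j+1})$ by a sum of iid variables (Lemma~\ref{lem:cut}). This takes the
  place of the Brownian motion with a random clock in~\cite{BLW14}, and of the steps which
  remove that clock.
\item We compare standard deviations rather than variances, by the triangle inequality in
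  $L^2$ (Lemma~\ref{lem:var}). The comparison does not require $c>0$.
\end{itemize}
All the rates then come from a single estimate on a finite time interval,
Lemma~\ref{lem:finite}.

\begin{rmk}
Several ideas are borrowed. The decomposition into independent words is due to
Zweim\"uller~\cite{Z09} and Korepanov~\cite{K18}; we reprove it with the divisibility
constraint added. Attaching a word to each time, identifying the invariant law by
ergodicity, and approximating in $L^1$ all come from~\cite{CDKMs}. Our cut points are the
regeneration times studied by Baccelli and Sodre~\cite{BS18}. Conditioning on every third block,
and the fact that the conditional variance then splits additively, are the central ideas
of~\cite{BLW14}; Lemma~\ref{lem:cut} is a shorter way to use them, through Hoeffding's
decomposition~\cite{H48}. Lemma~\ref{lem:mom} is a variant of the classical doubling argument
for moments, and the doubly exponential intervals in Section~\ref{sec:end} are customary in
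the independent case.
\end{rmk}

\begin{rmk}
Li and Wu~\cite{LW26} recently found another route to the rate $o(n^{1/\beta})$ for return
times in $L^\beta$. They start from the tower of~\cite{CDKM}, prove a multidimensional strong
approximation by a recursive Gaussian transport, apply it jointly to excursion sums and
durations, and return to the original time through first-passage times. Their method also
covers singular covariances, vector observables and flows. Ours is restricted to real
observables, and needs neither a multidimensional coupling nor a random change of time.
\end{rmk}

Section~\ref{sec:rep} lists the assumptions and constructs the representation.
Section~\ref{sec:asip} states the general theorem and proves it.

We write $a\ll b$ for $a=O(b)$. Intervals of time are intervals of integers, except for
Brownian motion.

\section{Nonuniformly hyperbolic maps as functions of iid sequences}\label{sec:rep}

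\subsection{Notation and result}

\subsubsection{Nonuniformly hyperbolic maps}\label{sec:NUH}

Let $(M,d)$ be a bounded metric space, and let $T\colon M\to M$ be a measurable map with an
ergodic invariant Borel probability measure $m$. We are given a measurable set $Y\subset M$,
an at most countable measurable partition $\alpha$ of $Y$, and a return time
$\tau\colon Y\to\{1,2,\dots\}$, constant on each $a\in\alpha$, such that $F=T^\tau$ maps $Y$ to
itself. The separation time $s(y,z)\le\infty$ is the first $n\ge0$ for which $F^ny$ and $F^nz$
lie in different elements of $\alpha$. We assume the following, with constants $K\ge1$ and
$\lambda\in(0,1)$.
\begin{itemize}
\item The map $F$ preserves a probability measure $\mu$ with $\int\tau\,d\mu<\infty$, and $m$ is
  proportional to $\sum_{a\in\alpha}\sum_{k<\tau(a)}T^k_*(\mu|_a)$. In particular, $\mu$ is
  absolutely continuous with respect to $m$.
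\item We have
  \begin{align}
    d(F^jy,F^jz)&\le K(\lambda^{s(y,z)-j}+\lambda^j),
      && y,z\in Y,\ j\ge0,\label{eq:H1}\\
    d(T^\ell y,T^\ell z)&\le K\bigl(d(y,z)+d(Fy,Fz)\bigr),
      && y,z\in a\in\alpha,\ 0\le\ell\le\tau(a).\label{eq:H2}
  \end{align}
\item There is a partition of $Y$ into stable leaves which refines $\alpha$, and $F$ maps leaves
  into leaves. The quotient system $(\bY,\bF,\bmu)$ inherits $\alpha$ and $s$. For each
  $a\in\alpha$ the map $\bF\colon a\to\bY$ is a bijection modulo null sets, and its inverse
  Jacobian $J_a=d\bmu/d\bmu\circ\bF$ satisfies
  \begin{equation}\label{eq:H3}
    |\log J_a(y)-\log J_a(z)|\le K\lambda^{s(y,z)},\qquad y,z\in a.
  \end{equation}
\end{itemize}
These are the assumptions of~\cite[Section~2.1.1]{CDKM}, without two that we do not need: that
$(M,m)$ is a Lebesgue space, and that the set of two-sided itineraries is measurable.

We call the elements of $\alpha$ of positive measure \emph{letters}. The \emph{itinerary} of
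$y\in Y$ is the sequence of elements of $\alpha$ visited by $y,Fy,F^2y,\dots$ For a word
$w=a_0\cdots a_{n-1}$, let $[w]$ be the set of points whose itinerary begins with $w$, and let
$\tau(w)=\sum_i\tau(a_i)$. Since the branches are full, $\mu[w]>0$.

\subsubsection{Shift processes and moment classes}

Let $\omega=(\omega_t)_{t\in\Z}$ be iid with values in a countable set. A \emph{shift process}
is a sequence $X_t=f((\omega_{t+j})_{j\in\Z})$, where $f$ is real, bounded and measurable, and
$\E X_0=0$. We write $\omega_I=(\omega_t)_{t\in I}$ and
\[
  V_n=\sum_{0\le t<n}X_t,\qquad
  \rho(r)=\sup_{I\supset[-r,r]}\bigl\|X_0-\E(X_0\mid\omega_I)\bigr\|_1,
\]
where the supremum is over intervals. The function $\rho$ is nonincreasing.

Put $\Psi_{\beta,\kappa}(x)=x^\beta(\log(e+x))^\kappa$. For $\beta>0$, $\kappa\in\R$ and
$1\le x\le y$,
\begin{equation}\label{eq:Psi}
  \Psi_{\beta,\kappa}(x)\ll\Psi_{\beta,\kappa}(y)\ll(y/x)^{\beta+1}\Psi_{\beta,\kappa}(x),
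  \qquad
  \sum_{1\le r\le x}\Psi_{\beta-1,\kappa}(r)\asymp\Psi_{\beta,\kappa}(x).
\end{equation}
Let $\xi$ be a random positive integer. We write $\xi\in\cP(\beta,\kappa)$ if
$\E\Psi_{\beta,\kappa}(\xi)<\infty$, or equivalently if
$\sum_{r\ge1}\Psi_{\beta-1,\kappa}(r)\PP(\xi>r)<\infty$. For $\delta\in(0,1]$, we write
$\xi\in\cE(\delta)$ if $\E\exp(\eps\xi^\delta)<\infty$ for some $\eps>0$. The return time
$\tau$ is regarded as a random variable on $(Y,\mu)$.

\subsubsection{The representation}

\begin{thm}\label{thm:rep}
Let $T$ be as in Section~\ref{sec:NUH}, and let $\varphi$ be H\"older with
$\int\varphi\,dm=0$. There are an integer $L\ge1$ and a shift process $(X_t)$ with the
following properties.
\begin{enumerate}[label=(\alph*)]
\item The process $(S_n)$ on $(M,m)$ can be coupled with $\omega$ so that
  $\sup_n|S_n-V_{\lfloor n/L\rfloor}|$ is bounded by a constant.
\item If $\int\tau^2\,d\mu<\infty$, the process $(S_n)$ on $(Y,\mu)$ can be coupled with
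  $\omega$ so that this supremum is integrable.
\item If $\tau\in\cP(\beta,\kappa)$ with $\beta\ge2$, then
  $\sum_{r\ge1}\Psi_{\beta-2,\kappa}(r)\rho(r)<\infty$. If $\tau\in\cE(\delta)$, then
  $\rho(r)\ll\exp(-\eps r^\delta)$ for some $\eps>0$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem~\ref{thm:rep}}

\subsubsection{Random sums}

The next lemma supplies both of the tail estimates that we need.

\begin{lemma}\label{lem:sum}
Let $(\xi_i)_{i\ge1}$ be random positive integers adapted to a filtration $(\cF_i)_{i\ge0}$, and
let $N\ge1$ be a stopping time with an exponential tail. Suppose that, for all $i$ and $x$,
\[
  \PP(\xi_i>x\mid\cF_{i-1})\le C\,\PP(\xi>x)\quad\text{on }\{N\ge i\}.
\]
If $\xi$ is in $\cP(\beta,\kappa)$ or in $\cE(\delta)$, then $\Xi=\xi_1+\dots+\xi_N$ is in the
same class.
\end{lemma}

\begin{proof}
Since $\sum_i1/(2i^2)<1$, we have $\Xi\le2i^2\xi_i$ for some $i\le N$. With
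$\Psi=\Psi_{\beta,\kappa}$, it follows from~\eqref{eq:Psi} that
\[
  \E\Psi(\Xi)\ll\sum_ii^{2\beta+2}\,\E\bigl(\mathbf 1_{N\ge i}\Psi(\xi_i)\bigr)
  \ll\E\Psi(\xi)\sum_ii^{2\beta+2}\,\PP(N\ge i).
\]
If $\xi\in\cE(\delta)$, let $b(\eps)=1+C\,\E(\exp(2\eps\xi^\delta)-1)$, which tends to $1$ as
$\eps\to0$. Successive conditioning gives
$\E\prod_{i\le n}\exp(2\eps\xi_i^\delta\mathbf 1_{N\ge i})\le b(\eps)^n$. By subadditivity of
$x^\delta$ and the Cauchy--Schwarz inequality,
$\E\exp(\eps\Xi^\delta)\le\sum_n\PP(N=n)^{1/2}b(\eps)^{n/2}$. This is finite for small $\eps$.
\end{proof}

\subsubsection{Independent words}

Fix a letter $a_*$. Put $L=\tau(a_*)$ and $h(w)=\tau(w)/L$.

\begin{lemma}\label{lem:words}
There is a random nonempty word $\bw$ such that:
\begin{enumerate}[label=(\alph*)]
\item $h(\bw)$ is an integer, and $\PP(h(\bw)=1)>0$;
\item $h(\bw)$ is in each class $\cP(\beta,\kappa)$ or $\cE(\delta)$ which contains $\tau$, and
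  in particular it is integrable;
\item the concatenation of infinitely many independent copies of $\bw$ has the law of the
  itinerary of a point chosen from $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on $\bY$, modulo null sets, and integrate against $\bmu$. For $f>0$, let $\ell(f)$ be
the best constant in $|\log f(y)-\log f(z)|\le\ell(f)\lambda^{s(y,z)}$. Then
$e^{-\ell(f)}\int f\le f\le e^{\ell(f)}\int f$. The measure $\bF_*(\mathbf 1_af\bmu)$ has
density $P_af=(J_af)\circ(\bF|_a)^{-1}$, and~\eqref{eq:H3} gives
$\ell(P_af)\le\lambda(K+\ell(f))$. Set $P_\emptyset=\mathrm{Id}$ and $P_{wa}=P_aP_w$, so that
$\int P_w1=\mu[w]$.

Choose $Q$ with $Q':=\lambda(K+Q)<Q$, and then $\eps\in(0,1)$ with
$Q'\le(1-\eps e^{Q'})Q$. If $\ell(g)\le Q'$, then $g-\eps\int g\ge(1-\eps e^{Q'})g$. The mean
value theorem, applied to $t\mapsto\log(e^t-\eps\int g)$, then gives
$\ell(g-\eps\int g)\le Q$. We can therefore define positive functions $f_w$ with
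$\ell(f_w)\le Q$ by
\[
  f_\emptyset=1,\qquad f_{wa}=P_af_w-\pi(wa),\qquad
  \pi(wa)=\begin{cases}\eps\int P_af_w,&L\text{ divides }\tau(wa),\\ 0,&\text{otherwise.}
  \end{cases}
\]

We generate $\bw$ letter by letter, starting from the empty word. If the current word is $w$,
append the letter $a$ with probability
\begin{equation}\label{eq:step}
  \frac{\int P_af_w}{\int f_w}=\frac{\int_af_w}{\int f_w}
  \in\bigl[e^{-Q}\mu(a),\,e^{Q}\mu(a)\bigr].
\end{equation}
Then, if $L$ divides $\tau(wa)$, stop with probability $\eps$. By induction, the procedure stops
at $w$ with probability $\pi(w)$, and continues beyond $w$ with probability $\int f_w$.

The residues of the numbers $\tau(w)$ modulo $L$ form a finite group. So there is a finite set
of nonempty words which contains, for each $w$, a word $v$ with $L$ dividing $\tau(wv)$.
By~\eqref{eq:step}, whatever the current word is, the procedure stops within a bounded number
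of steps with probability bounded below. Hence the number of letters of $\bw$ has an
exponential tail, and (b) follows from~\eqref{eq:step} and Lemma~\ref{lem:sum}. Part~(a) holds
because $\pi(a_*)>0$.

Induction on the length of $v$ gives $f_v=P_v1-\sum\pi(w)P_{w'}1$, where the sum is over
factorizations $v=ww'$ with $w\ne\emptyset$. Integrating, we get
\[
  \mu[v]=\int f_v+\sum\pi(w)\,\mu[w'].
\]
The probabilities that the concatenation in (c) begins with $v$ satisfy the same recursion, as
one sees by conditioning on the first word. The recursion determines them, which proves~(c).
\end{proof}

\subsubsection{Cut points}

Let $(k_t)_{t\in\Z}$ be iid positive integers with $\E k_0<\infty$ and $\PP(k_0=1)>0$. Call $t$
a \emph{cut point} of this sequence if $j+k_j\le t$ for all $j<t$. Let $\nu(I)$ be the number
of cut points in $I$.

\begin{lemma}\label{lem:points}
Almost surely, the set of cut points is unbounded in both directions. For each
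$\theta\in(0,1)$ there is a random positive integer $R$ such that
\[
  \E\theta^{\nu(I)}\le\PP(R>r)\quad\text{for every interval $I$ with $r$ elements.}
\]
If $k_0\in\cP(\beta,\kappa)$ with $\beta\ge2$, then $R\in\cP(\beta-1,\kappa)$. If
$k_0\in\cE(\delta)$, then $R\in\cE(\delta)$.
\end{lemma}

\begin{proof}
Let $\xi=\sup_{j\le0}(j+k_j)$. Then $\PP(\xi>r)\le\sum_{j\ge r}\PP(k_0>j)$, so $\xi$ is finite
and lies in the class claimed for $R$. The event $\{\xi=1\}$ says that $1$ is a cut point. Its
probability is $p_*=\prod_{j\ge1}\PP(k_0\le j)>0$, so the first assertion follows from
ergodicity.

Define $t_0=0$, $t_i=\max_{j\le t_{i-1}}(j+k_j)$ and $\xi_i=t_i-t_{i-1}\ge1$. If $\xi_i=1$,
then $t_i$ is a cut point. Independently, toss coins which show heads with probability
$1-\theta$. Let $\cF_0$ be trivial, and let $\cF_i$ be generated by $(k_j)_{j\le t_{i-1}}$ and
the first $i$ coins. We have $\xi_1=\xi$, and for $i\ge2$,
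\[
  \xi_i=\max_{t_{i-2}<j\le t_{i-1}}(j-t_{i-1}+k_j).
\]
Given $\cF_{i-1}$, the range of this maximum is known, and the $k_j$ in it are iid with their
original law. Thus $\PP(\xi_i>x\mid\cF_{i-1})\le\PP(\xi>x)$, and in particular
$\PP(\xi_i=1\mid\cF_{i-1})\ge p_*$.

Let $N$ be the first $i$ such that $\xi_i=1$ and the $i$th coin shows heads. It has an
exponential tail, so Lemma~\ref{lem:sum} applies to $R=t_N$. Finally,
\[
  \PP(R>r)=\E\theta^{\#\{i\,:\,\xi_i=1,\ t_i\le r\}}\ge\E\theta^{\nu([1,r])},
\]
and the law of $\nu(I)$ depends only on the length of $I$.
\end{proof}

\subsubsection{The shift process}

Let $\eta$ be the H\"older exponent of $\varphi$, and put $\theta=\lambda^\eta$. Let
$b=(b_i)_{i\in\Z}$ be a sequence of letters, and let $0\le\ell<\tau(b_0)$. If
$y,z\in[b_{-j}\cdots b_j]$, then $s(y,z)>2j$, so~\eqref{eq:H1} and~\eqref{eq:H2} give
$d(T^\ell F^jy,T^\ell F^jz)\le4K^2\lambda^j$. Choose one point in each cylinder, and let $y_j$
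be the point chosen in $[b_{-j}\cdots b_j]$. Since
$F^{i-j}y_i\in[b_{-j}\cdots b_j]$ for $i\ge j$, the sequence $\varphi(T^\ell F^jy_j)$ is Cauchy.
Its limit $\Phi(b,\ell)$ is bounded and measurable, and uniformly in all variables,
\begin{equation}\label{eq:Phi}
  |\Phi(b,\ell)-\varphi(T^\ell F^jy)|\ll\theta^j\qquad\text{for }y\in[b_{-j}\cdots b_j].
\end{equation}

Let $(\omega_t)_{t\in\Z}$ be independent copies of $\bw$. An orbit of the map
$t\mapsto t+h(\omega_t)$ cannot jump over a cut point of $(h(\omega_t))$. So the forward orbits
of the cut points are nested, and their union $\Gamma$ is a single two-sided orbit. The
intervals $[Lt,Lt+\tau(\omega_t))$, $t\in\Gamma$, tile $\Z$. Divide each of them into
consecutive intervals of lengths $\tau(a)$, one for each letter $a$ of $\omega_t$.

For $n\in\Z$, let $b_0$ be the letter whose interval contains $n$, and let $\ell$ be the
distance from $n$ to the left end of that interval. Number the other letters $b_i$ in their
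natural order. Define
\[
  Z_n=\Phi(b,\ell),\qquad X_t=Z_{Lt}+\dots+Z_{Lt+L-1}.
\]
Shifting $\omega$ by one shifts $Z$ by $L$. Hence $(X_t)$ is a shift process, once we know that
$\E X_0=0$; this is checked below.

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Let $\omega'$ be an independent copy of $\omega$, and take $\nu$ and $R$ from
Lemma~\ref{lem:points} for $k_t=\max\{h(\omega_t),h(\omega'_t)\}$. Given an interval
$I\supset[-r,r]$, let $\tilde\omega$ agree with $\omega$ on $I$ and with $\omega'$ elsewhere.
Compute $\tilde X_0$ from $\tilde\omega$. Then
$\E(\tilde X_0\mid\omega)=\E(X_0\mid\omega_I)$.

Every cut point of $(k_t)$ is a cut point of both $(h(\omega_t))$ and $(h(\tilde\omega_t))$.
Suppose that each of $[1-r,0]$ and $[1,r]$ contains at least $j\ge1$ of them. The two tilings
then agree between the outermost ones. So for $0\le n<L$ they give the same $\ell$ and the same
$b_i$, $|i|<j$. By~\eqref{eq:Phi},
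\[
  |X_0-\tilde X_0|\ll\theta^{\nu([1-r,0])}+\theta^{\nu([1,r])},
  \qquad\text{and hence}\qquad\rho(r)\ll\PP(R>r).
\]
Together with Lemmas~\ref{lem:words} and~\ref{lem:points}, this proves (c).

The words $\omega_t$ met along the forward orbit of $0$ are independent copies of $\bw$. By
Lemma~\ref{lem:words}(c), we may draw a point $y$ from $\mu$, and then draw $(\omega,\omega')$
from its conditional law given that these words spell the itinerary of $y$. The orbit of $0$
coincides with $\Gamma$ from the first nonnegative cut point on. Thus~\eqref{eq:Phi} gives
\begin{equation}\label{eq:close}
  |\varphi(T^ny)-Z_n|\ll\theta^{\nu([0,\lfloor n/L\rfloor])},\qquad n\ge0.
\end{equation}
The right side tends to zero almost surely. Its sum over $n$ has expectation $O(\E R)$, which is
finite when $\int\tau^2\,d\mu<\infty$. This proves (b).

Let $G\colon\R^k\to\R$ be bounded and Lipschitz. Apply Birkhoff's theorem to $T$, using
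the absolute continuity of $\mu$, and to the shift on $\omega$. By~\eqref{eq:close} the two
time averages of $G$ have the same limit, so
\[
  \int G(\varphi,\dots,\varphi\circ T^{k-1})\,dm
  =\frac1L\sum_{n=0}^{L-1}\E G(Z_n,\dots,Z_{n+k-1}).
\]
Therefore $(\varphi\circ T^n)_{n\ge0}$ on $(M,m)$ has the law of $(Z_{U+n})_{n\ge0}$, where $U$
is uniform on $\{0,\dots,L-1\}$ and independent of $\omega$. This proves (a), and shows that
$\E X_0=L\int\varphi\,dm=0$.
\end{proof}

\section{ASIP for H\"older observables}\label{sec:asip}

We can now state the general result.

\begin{thm}[{\cite[Theorem~3.1]{CDKM}}]\label{thm:main}
Let $T$ be as in Section~\ref{sec:NUH}, with $\int\tau^2\,d\mu<\infty$, and let $\varphi$ be
H\"older with $\int\varphi\,dm=0$. The limits
\[
  c^2=\lim_{n\to\infty}\frac1n\int S_n^2\,dm=\lim_{n\to\infty}\frac1n\int S_n^2\,d\mu
\]
exist and are equal. The process $(S_n)$ satisfies the ASIP with variance $c^2$ and rate
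\begin{enumerate}[label=(\alph*)]
\item $o(n^{1/\beta}(\log n)^{(\gamma+1)/\beta+\eps})$ for any given $\eps>0$, if
  $\mu(\tau\ge n)\ll n^{-\beta}(\log n)^\gamma$ with $\beta>2$ and $\gamma\in\R$;
\item $o(n^{1/\beta})$, if $\int\tau^\beta\,d\mu<\infty$ with $\beta>2$;
\item $O((\log n)^{1+1/\delta})$, if $\int e^{\beta\tau^\delta}d\mu<\infty$ with $\beta>0$ and
  $\delta\in(0,1]$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:examples} is a case of (a). As in~\cite{CDKM}, one uses the inducing schemes
of~\cite{BBNV12,CZ05}, for which $\beta=\gamma=3$, and that of~\cite{MV16}, for which
$\beta=1/\alpha$ and $\gamma=0$.

\subsection{ASIP for shift processes}

\begin{prop}\label{prop:shift}
For a shift process with $\sum_r\rho(r)<\infty$, the limit $\sigma^2=\lim_nn^{-1}\E V_n^2$
exists. The process $(V_n)$ satisfies the ASIP with variance $\sigma^2$ and rate
\begin{enumerate}[label=(\alph*)]
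\item $o(n^{1/\beta}(\log n)^{-\kappa/\beta})$, if
  $\sum_{r\ge1}\Psi_{\beta-2,\kappa}(r)\rho(r)<\infty$ with $\beta>2$ and $\kappa\in\R$;
\item $O((\log n)^{1+1/\delta})$, if $\rho(r)\ll\exp(-\eps r^\delta)$ with $\eps>0$ and
  $\delta\in(0,1]$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L$ and $(X_t)$ from Theorem~\ref{thm:rep}. Since $\tau\in\cP(2,0)$, we have
$\sum_r\rho(r)<\infty$. By Theorem~\ref{thm:rep}(a), the first limit exists and
$c^2=\sigma^2/L$. Let $D$ be the integrable supremum in Theorem~\ref{thm:rep}(b). In that
coupling, $n^{-1}\E(S_n-V_{\lfloor n/L\rfloor})^2\ll\E(D\min\{1,D/n\})\to0$, so the second
limit is the same.

In the three cases, $\tau$ lies in $\cP(\beta,-\gamma-1-\beta\eps)$, $\cP(\beta,0)$ and
$\cE(\delta)$ respectively. Proposition~\ref{prop:shift} gives $V_n-\sigma W_n$ the required
rate. The Brownian motion $t\mapsto\sigma W_{t/L}$ has variance $c^2$, and
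$W_{n/L}-W_{\lfloor n/L\rfloor}=O(\sqrt{\log n})$ almost surely. We conclude by
Theorem~\ref{thm:rep}(a).
\end{proof}

It remains to prove Proposition~\ref{prop:shift}. We normalize so that $|X_t|\le1$.

\subsection{Functions of two consecutive variables}

For random vectors $A=(A_i)_{0\le i<N}$ and $A'=(A'_i)_{0\le i<N}$, put
\[
  \Delta_x(A,A')=\min\,\PP\Bigl(\max_{k\le N}\Bigl|\sum_{i<k}(A_i-A'_i)\Bigr|>x\Bigr),
\]
where the minimum is over all couplings. It is attained because the event is defined by an open
set. Gluing two couplings along their common marginal gives
\[
  \Delta_{x+x'}(A,A'')\le\Delta_x(A,A')+\Delta_{x'}(A',A'').
\]
We use Sakhanenko's inequality~\cite[Theorem~1]{S06} in the following form, as
in~\cite[Section~3.2]{BLW14}. There is an absolute constant $c_0$ such that, if the $A_i$ are
independent, centered and square integrable, and the $A'_i$ are independent centered Gaussian
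variables with the same variances, then
\begin{equation}\label{eq:Sak}
  \Delta_{c_0px}(A,A')\le\sum_i\E|A_i/x|^p\qquad\text{for all }p>2,\ x>0.
\end{equation}

\begin{lemma}\label{lem:cut}
Let $(\zeta_j)_{j\in\Z}$ be iid with values in a countable set. Let
$Y_j=g(\zeta_j,\zeta_{j+1})$, where $|g|\le x$ and $\E Y_0=0$, and let
$s^2=\lim_nn^{-1}\E(\sum_{j<n}Y_j)^2$. Put $D_i=Y_{3i}+Y_{3i+1}+Y_{3i+2}$, and let the $G_i$ be
independent standard normal variables. There is an absolute constant $c_1$ such that, for all
$N\ge1$ and $p>2$,
\[
  \Delta_{c_1px}\bigl((D_i)_{i<N},(\sqrt3\,sG_i)_{i<N}\bigr)\le3N\,\E|Y_0/x|^p.
\]
\end{lemma}

\begin{proof}
Write $g(z,z')=g_1(z)+g_2(z')+u(z,z')$, where $g_1(z)=\E g(z,\zeta_0)$ and
$g_2(z')=\E g(\zeta_0,z')$. Then $u$ has mean zero in each variable when the other is fixed.
Decompose the middle term of $D_i$ in this way:
\[
  D_i=P_i+u(\zeta_{3i+1},\zeta_{3i+2})+Q_i,\qquad
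  P_i=Y_{3i}+g_1(\zeta_{3i+1}),\quad Q_i=g_2(\zeta_{3i+2})+Y_{3i+2}.
\]
Let the $u_i$ be independent copies of $u(\zeta_1,\zeta_2)$, independent of $(\zeta_j)$, and put
\[
  D'_i=P_i+u_i+Q_i,\qquad A_i=Q_{i-1}+P_i+u_i.
\]
By Jensen's inequality, $D_i$, $D_i'$ and $A_i$ have $L^p$ norm at most $7\|Y_0\|_p$.

Condition on $\cH=\sigma(\zeta_{3i}:0\le i\le N)$. The $D_i$, $0\le i<N$, become independent,
and so do the $D'_i$. Also $P_i$ becomes a function of $\zeta_{3i+1}$ alone, and $Q_i$ of
$\zeta_{3i+2}$ alone. Hence both are orthogonal to $u(\zeta_{3i+1},\zeta_{3i+2})$, as they are
to $u_i$. It follows that
\begin{equation}\label{eq:match}
  D_i\text{ and }D'_i\text{ have the same conditional mean and variance given }\cH.
\end{equation}
On each of the countably many atoms of $\cH$, subtract the common means and compare both
sequences with the same Gaussian one, by~\eqref{eq:Sak} with $14x$ in place of $x$. Averaging
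over the atoms gives
\[
  \Delta_{28c_0px}(D,D')\le2N\,\E|Y_0/x|^p.
\]

Now $A_i$ is a function of $(\zeta_{3i-1},\zeta_{3i},\zeta_{3i+1},u_i)$, so the $A_i$ are iid
and centered. Moreover,
\[
  \Bigl|\sum_{i<k}(D'_i-A_i)\Bigr|=|Q_{k-1}-Q_{-1}|\le4x.
\]
By~\eqref{eq:match}, $\sum_{i<N}D_i$ and $\sum_{i<N}D'_i$ have the same variance for every $N$.
Letting $N\to\infty$, we find that $\E A_0^2=3s^2$. A third application of~\eqref{eq:Sak}, to
$(A_i)$ and with $7x$ in place of $x$, completes the proof.
\end{proof}

\subsection{Variance and moments of blocks}

Suppose that $A$ and $B$ are centered and bounded by $b$, and that $\hat A$ and $\hat B$ are
their conditional expectations given two independent $\sigma$-fields. Then
\begin{equation}\label{eq:cov}
  |\E AB|\le b\bigl(\|A-\hat A\|_1+\|B-\hat B\|_1\bigr).
\end{equation}
In particular, $|\E X_0X_k|\le2\rho(\lfloor(k-1)/2\rfloor)$ for $k\ge1$. The covariances are
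summable, so $\sigma^2$ exists.

For a positive multiple $q$ of $4$, define
\[
  \zeta_j=\omega_{[jq,(j+1)q)},\qquad
  B_j=\sum_{t=jq+q/2}^{jq+3q/2-1}X_t,\qquad
  Y_j=\E(B_j\mid\zeta_j,\zeta_{j+1}),\qquad R_j=B_j-Y_j.
\]
The $Y_j$ have the form required in Lemma~\ref{lem:cut}, with any $x\ge q$. Let $s\ge0$ be as in
that lemma. We have
\begin{equation}\label{eq:blocks}
  \|Y_j\|_p\le\|V_q\|_p,\qquad|R_j|\le2q,\qquad\E|R_j|\le q\rho(q/2).
\end{equation}
Put $\brho(q)=\sum_{i\ge1}\rho(iq/2)$.

\begin{lemma}\label{lem:var}
We have $(s-\sigma\sqrt q)^2\le14q^2\brho(q)$.
\end{lemma}

\begin{proof}
After division by $\sqrt n$, the $L^2$ norms of $\sum_{j<n}B_j$ and $\sum_{j<n}Y_j$ tend to
$\sigma\sqrt q$ and $s$. By the triangle inequality,
\[
  (s-\sigma\sqrt q)^2\le\limsup_n\frac1n\,\E\Bigl(\sum_{j<n}R_j\Bigr)^2
  \le\sum_{j\in\Z}|\E R_0R_j|.
\]
By~\eqref{eq:blocks}, each term with $|j|\le1$ is at most $2q^2\rho(q/2)$. For $j\ge2$, let $I$
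be the interval $[q/2,3q/2)$ enlarged by $(j-1)q/2$ on each side. It contains $[0,2q)$, so
$R_0-\E(R_0\mid\omega_I)=B_0-\E(B_0\mid\omega_I)$, and this has $L^1$ norm at most
$q\rho((j-1)q/2)$. The same holds for $R_j$ and the interval $I+jq$, which is disjoint from $I$.
Now~\eqref{eq:cov} gives $|\E R_0R_j|\le4q^2\rho((j-1)q/2)$, and we sum over $j$.
\end{proof}

The next lemma is needed only for polynomial rates.

\begin{lemma}\label{lem:mom}
Assume the hypothesis of Proposition~\ref{prop:shift}(a), and let $p=2\beta+2$. There is a
multiple $H$ of $4$ such that, with $q_k=H^k$ and $w_k=\Psi_{\beta,\kappa}(q_k)/q_k$,
\[
  \sum_{k\ge1}w_k\bigl(\brho(q_k)+\E|V_{q_k}/q_k|^p\bigr)<\infty.
\]
\end{lemma}

\begin{proof}
Since $\rho$ is nonincreasing, $\brho(q)\le4q^{-1}\sum_{r>q/4}\rho(r)$. As $\beta>2$, we get for
every $H$ that
\[
  \sum_kw_k\brho(q_k)\ll\sum_r\rho(r)\sum_{k:\,q_k<4r}\Psi_{\beta-2,\kappa}(q_k)
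  \ll\sum_r\Psi_{\beta-2,\kappa}(r)\rho(r)<\infty.
\]
In the rest of the proof, the constants $C$ do not depend on $H$ or $q$. The variable $V_{Hq}$
has the law of $\sum_{j<H}(Y_j+R_j)$. The $Y_j$ with even $j$ are independent, and so are those
with odd $j$. Hence the Marcinkiewicz--Zygmund inequality and~\eqref{eq:blocks} give
\[
  \|V_{Hq}\|_p\le C\sqrt H\,\|V_q\|_p+2Hq\,\rho(q/2)^{1/p}.
\]
Thus $v_k=\E|V_{q_k}/q_k|^p$ satisfies $v_{k+1}\le CH^{-p/2}v_k+C\brho(q_k)$.
By~\eqref{eq:Psi} we have $w_{k+1}\le CH^\beta w_k$, so
\[
  w_{k+1}v_{k+1}\le CH^{-1}w_kv_k+CH^\beta w_k\brho(q_k).
\]
If $H\ge2C$, this implies $\sum_kw_kv_k<\infty$.
\end{proof}

\subsection{Approximation on a finite interval}

\begin{lemma}\label{lem:finite}
There are constants $C,c_2>0$, depending only on $\sigma$, with the following property. Let $q$
be a positive multiple of $4$, and let $n\ge4q$, $x\ge q$ and $p>2$. There is a standard
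Brownian motion $(W_t)_{0\le t\le n}$, which is a function of $\omega_{[0,n)}$ and of a uniform
variable independent of $\omega$, such that
\begin{equation}\label{eq:finite}
  \PP\Bigl(\max_{k\le n}|V_k-\sigma W_k|>Cpx\Bigr)
  \le C\,\frac nq\Bigl(\brho(q)+\E|V_q/x|^p+e^{-c_2q}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Choose $N$ with $(3N+1)q\le n<(3N+4)q$. Then $D_0,\dots,D_{N-1}$ are functions of
$\omega_{[0,n)}$. Couple them with $G_0,\dots,G_{N-1}$ by Lemma~\ref{lem:cut}, and take a
Brownian motion with $W_{3iq}=\sqrt{3q}\sum_{j<i}G_j$ for $i\le N$. By the transfer
theorem~\cite[Theorem~6.10]{Ka02}, this coupling can be realized with $W$ a function of
$\omega_{[0,n)}$ and of an independent uniform variable.

Given $k\le n$, choose $i\le N$ with $0\le k-3iq<4q$, and write
\begin{align*}
  V_k-\sigma W_k={}&\Bigl(V_k-\sum_{j<3i}B_j\Bigr)+\sum_{j<3i}R_j
  +\sum_{j<i}(D_j-\sqrt3\,sG_j)\\
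  &+\sqrt3\,(s-\sigma\sqrt q)\sum_{j<i}G_j+\sigma(W_{3iq}-W_k).
\end{align*}
We bound the maximum over $k$ of the absolute value of each of the five terms.
\begin{itemize}
\item The first is at most $4q$.
\item The second exceeds $q$ with probability at most $3N\rho(q/2)$, by~\eqref{eq:blocks} and
  Markov's inequality.
\item The third exceeds $c_1px$ with probability at most $3N\,\E|V_q/x|^p$, by
  Lemma~\ref{lem:cut} and~\eqref{eq:blocks}.
\item The fourth exceeds $q$ with probability at most $42N\brho(q)$, by Lemma~\ref{lem:var} and
  Kolmogorov's inequality.
\item The fifth vanishes if $\sigma=0$. Otherwise it exceeds $q$ with probability at most
  $2(N+1)e^{-q/(8\sigma^2)}$, by the reflection principle.
\end{itemize}
Adding these bounds gives~\eqref{eq:finite}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:shift}}\label{sec:end}

Divide the nonnegative integers into consecutive intervals of lengths $n_k$, $k\ge k_0$. We take
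$k_0$ large enough for Lemma~\ref{lem:finite} to apply on each interval, with the parameters
$q_k$, $x_k$, $p_k$ chosen below, and we use a new uniform variable each time. The resulting
pieces of Brownian motion depend on disjoint families of independent variables, so they
concatenate to a standard Brownian motion $W$.

If the right sides of~\eqref{eq:finite} are summable in $k$, then the Borel--Cantelli lemma
shows that, almost surely,
\begin{equation}\label{eq:glue}
  |V_n-\sigma W_n|\ll\sum_{j\le k}p_jx_j\qquad\text{for $n$ in the $k$th interval.}
\end{equation}
Note that $n\ge n_{k-1}$ for such $n$, when $k>k_0$.

\smallskip
(a) Take $p_k=p$ and $x_k=q_k=H^k$ from Lemma~\ref{lem:mom}. By that lemma, we can choose
$\Lambda_k\uparrow\infty$ so slowly that
\[
  \sum_k\Lambda_kw_k\bigl(\brho(q_k)+\E|V_{q_k}/q_k|^p+e^{-c_2q_k}\bigr)<\infty.
\]
Put $n_k=\lceil\Lambda_k\Psi_{\beta,\kappa}(q_k)\rceil$. Then the right sides
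of~\eqref{eq:finite} are summable, and the bound in~\eqref{eq:glue} is $O(q_{k-1})$. Since
$\Psi_{\beta,\kappa}(q_{k-1})\le n/\Lambda_{k-1}=o(n)$, we have
$q_{k-1}=o(n^{1/\beta}(\log n)^{-\kappa/\beta})$, as required.

\smallskip
(b) Take
\[
  n_k=2^{2^k},\qquad p_k=\log n_k,\qquad
  q_k=4\bigl\lceil\Lambda(\log n_k)^{1/\delta}\bigr\rceil,\qquad x_k=eq_k.
\]
The hypothesis gives $\brho(q)\ll\exp(-\eps'q^\delta)$ for some $\eps'>0$. As $\delta\le1$, we
can fix $\Lambda$ so large that $\brho(q_k)+e^{-c_2q_k}\ll1/n_k$. The trivial bound $|V_q|\le q$
gives $\E|V_{q_k}/x_k|^{p_k}\le1/n_k$. So the right side of~\eqref{eq:finite} is $O(1/q_k)$,
which is summable. The bound in~\eqref{eq:glue} is $O(2^{k(1+1/\delta)})$, and this is
$O((\log n)^{1+1/\delta})$ because $n\ge n_{k-1}$. \qed

\end{document}
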